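\documentclass[11pt,oneside]{amsbook}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theo}{Theorem}[chapter]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\height}{ht}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Su}{\mathcal S}
\newcommand{\bs}{\mathbf s}

\title{Equivariant cohomology and K-theory of Kac--Moody flag varieties in
polynomial time. Application to the complexity of Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}

Let $A$ be a generalized Cartan matrix of size $r$ and of matrix rank $d\le r$.
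Let $W$ be its Weyl group and $X$ its flag variety. The Schubert classes of
$H_T^*(X)$ multiply according to
\[
\xi^u\xi^v=\sum_{w\in W}p_{u,v}^w\,\xi^w ,
\]
where the $p_{u,v}^w$ are polynomials in the simple roots.

Kostant and Kumar \cite{KK1} described these constants through the nil Hecke
ring. Duan \cite{Du}, in ordinary cohomology, and Willems \cite{Wi}, in
equivariant cohomology, expressed them in terms of Cartan numbers. Their formula
is a sum over pairs of subwords of a reduced word of $w$. Berenstein and
Richmond \cite{BR} obtained a formula with far fewer terms, and Goldin and
Knutson \cite{GK} wrote the terms as products of operators. In general all these
sums have a number of terms exponential in the length $N$ of $w$. In indefinite
type the Bruhat intervals used by the recursions of \cite{Bi,Kn} can also have
exponential size. For the series $A_n$, where the rank grows, Panova and
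Hodges--Yin proved that computing the constants is $\#$P-hard (see \cite{HY1}).

We show that the cost is polynomial in $N$ for every Kac--Moody group, and we
determine how it depends on the group.

\medskip
Chapter~\ref{ch:prel} fixes the notation and bounds the number of suffixes of an
element of $W$ (Lemma~\ref{suffix}).

\medskip
In Chapter~\ref{ch:coh} we replace Willems's sum by a product of $N$ explicit
integer matrices (Theorem~\ref{main}). Their size is at most $\binom{N+r}{r}^3$,
and at most $\binom{N+d}{d}^3$ in ordinary cohomology. Thus, \emph{for every
Kac--Moody group, symmetrizable or not, $p_{u,v}^w$ can be computed in polynomial
time}. We know of no earlier general bound of this kind in indefinite type. We
also compute the whole product $\xi^u\xi^v$ in polynomial time per term
(Theorem~\ref{product}).

\medskip
Chapter~\ref{ch:K} gives the corresponding result in $K$-theory
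(Theorem~\ref{Kmain}).

\medskip
Chapter~\ref{ch:fam} treats an arbitrary family of Cartan matrices with bounded
entries which is closed under taking principal submatrices. \emph{If its
indecomposable members have bounded rank, its ordinary structure constants can be
computed in polynomial time. Otherwise computing them is $\#$P-hard}, under
reductions with advice (Theorem~\ref{dichotomy}).

\medskip
In Chapter~\ref{ch:exp} we prove that \emph{an exponent linear in the rank is
best possible}, under the exponential time hypothesis (Theorem~\ref{eth}). We
end with a counterexample to a conjecture of Berenstein and Richmond on the signs
in Willems's formula (Proposition~\ref{counter}).

\bigskip
The recursions of Chapters~\ref{ch:coh} and~\ref{ch:K} are not new. They express
the coproducts of \cite{KK1,KK2}, they underlie \cite{GK}, and we include their
short proofs. The new point is that they close up on a space of polynomial
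dimension. Our matrices have negative entries, so we do not obtain a rule without
cancellation. In particular, we do not extend to other families of unbounded rank
the theorem of Hodges and Yin \cite{HY2} that the constants of type $A$ are in
$\#$P.

\chapter{Preliminaries and notation}\label{ch:prel}

\section{Cartan matrices and Weyl groups}

For the facts in this section see \cite{Ku}. The simple roots
$\alpha_i\in\mathfrak h^*$ and the simple coroots $h_i\in\mathfrak h$
($1\le i\le r$) form linearly independent families, with $\alpha_j(h_i)=a_{ij}$
and $s_i\lambda=\lambda-\lambda(h_i)\alpha_i$. Choose weights $\rho_i$ with
$\rho_i(h_j)=\delta_{ij}$ for $1\le j\le r$, put $\rho=\sum\rho_i$, and choose
$h_0\in\mathfrak h$ with $\alpha_i(h_0)=1$ for all $i$.

The diagram of $A$ is the graph which joins $i\neq j$ when $a_{ij}\neq0$. A set
$K$ of vertices defines a principal submatrix $A_K$ and a subgroup $W_K$. This
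subgroup acts faithfully on the span of the $h_i$, $i\in K$, and it is finite
exactly when $A_K$ has finite type.

To a word $\mathbf i=(i_1,\dots,i_N)$ we attach the roots
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. The word is reduced if and only
if all the $\beta_k$ are positive. If it is a reduced word of $x$, these roots
form the set
\[
I(x)=\{\beta>0:\ \beta(xh_0)<0\},
\]
which determines $x$. If $a_{ij}\le-2$ for all $i\ne j$, every element has a
single reduced word, and a word is reduced exactly when no two consecutive
letters are equal.

Let $Q=\bigoplus\Z\alpha_i$. Let $\overline Q$ be its quotient by the sublattice
on which $h_1,\dots,h_r$ vanish. It is the lattice spanned by the columns of $A$,
and has rank $d$.

\section{Flag varieties}

We identify an equivariant class with its restriction to the fixed points, which
is a function on $W$. For a word $\mathbf i$ of length $N$, let $\mathcal E(u)$
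be the set of $\epsilon\in\{0,1\}^N$ which select a reduced word of $u$. If
$\mathbf i$ is a reduced word of $x$, Billey's formula
(\cite{Bi}, \cite[\S3.4]{Wi}) is
\begin{equation}\label{billey}
\xi^u(x)=\sum_{\epsilon\in\mathcal E(u)}\ \prod_{\epsilon_k=1}\beta_k .
\end{equation}
Hence $\xi^u(x)=0$ unless $u\le x$, and $\xi^u(u)\ne0$. It follows that
$p_{u,v}^w=0$ unless $u,v\le w$, and that $p_{u,v}^u=\xi^v(u)$. The polynomial
$p_{u,v}^w$ is homogeneous of degree $l(u)+l(v)-l(w)$. By Graham's theorem
\cite{Gr1}, its coefficients as a polynomial in the $\alpha_i$ are nonnegative.

Let $\mathbf i$ be a reduced word of $w$. Consider the algebra over $\Sym Q$
generated by $x_1,\dots,x_N$ with the relations
\begin{equation}\label{bott}
x_k^2=\alpha_{i_k}x_k-\sum_{j<k}a_{i_ji_k}x_jx_k .
\end{equation}
The squarefree monomials $x^\epsilon$ form a basis. If $T_{\mathbf i}$ takes the
coefficient of $x_1\cdots x_N$, Willems's formula \cite[\S5.3]{Wi} is
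\begin{equation}\label{willems}
p_{u,v}^w=\sum_{\epsilon\in\mathcal E(u)}\sum_{\epsilon'\in\mathcal E(v)}
T_{\mathbf i}\bigl(x^\epsilon x^{\epsilon'}\bigr).
\end{equation}

\section{The set of suffixes}

Put $\Su(u)=\{a\in W:\ l(ua^{-1})+l(a)=l(u)\}$. This is the smallest set which
contains $u$, and which contains $s_ia$ whenever it contains $a$ and $s_ia<a$.

\begin{lemm}\label{suffix}
For every $u\in W$ we have $|\Su(u)|\le\binom{l(u)+d}{d}$.
\end{lemm}

\begin{proof}
Let $a\in\Su(u)$ and $x=ua^{-1}$. A reduced word of $x$ extends to one of $u$, so
$I(x)\subset I(u)$. Therefore $x$, and hence $a$, is determined by the signs of
the nonzero numbers $\beta(xh_0)$ for $\beta\in I(u)$.

All the points $xh_0$ lie in $h_0+\sum_{i=1}^r\mathbb Rh_i$. The image of this
space under $(\alpha_1,\dots,\alpha_r)$ is a real affine space of dimension $d$,
in which the roots of $I(u)$ define at most $l(u)$ hyperplanes. Distinct elements
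$a$ give points in distinct regions. Finally, $n$ hyperplanes cut $\mathbb R^d$
into at most $\sum_{j\le d}\binom nj\le\binom{n+d}d$ regions.
\end{proof}

For finite Coxeter groups this arrangement is the inversion arrangement studied
in \cite{HLSS}.

\section{Running times}

An input consists of $A$, written in binary, and of reduced words for the
elements of $W$ involved. Its size is denoted by $L$. We store $x\in W$ as the
integer vector $(\alpha_j(xh_0))_j$. Its $i$th entry is negative exactly when
$s_ix<x$, and multiplication by $s_i$ subtracts $a_{ij}$ times the $i$th entry
from the $j$th. We can therefore compare elements and reduce words in polynomial
time. We can list $\Su(u)$ in time polynomial in $L$ and $|\Su(u)|$.

\chapter{Equivariant cohomology}\label{ch:coh}

\section{The left action}

For a function $f$ on $W$ with values in the fraction field of $\Sym Q$, put
$(\bs_if)(x)=s_i\bigl(f(s_ix)\bigr)$. This defines a semilinear ring
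automorphism.

\begin{lemm}\label{left}
If $s_iu>u$, then $\bs_i\xi^u=\xi^u$. If $s_iu<u$, then
$\bs_i\xi^u=\xi^u-\alpha_i\xi^{s_iu}$.
\end{lemm}

\begin{proof}
Let $x<s_ix$, and put the letter $i$ in front of a reduced word of $x$. If
$s_iu>u$, formula \eqref{billey} gives $\xi^u(s_ix)=s_i\xi^u(x)$. This is the
first identity at both $x$ and $s_ix$. If $s_iu<u$, it gives
\[
\xi^u(s_ix)=s_i\xi^u(x)+\alpha_i\,s_i\xi^{s_iu}(x).
\]
By the first case, this is the second identity at $s_ix$. Applying $s_i$ gives it
at $x$.
\end{proof}

\section{Multiplicative structure}

Define three operators on $\Sym Q$ by
\[
\Theta_i^0f=\frac{s_if-f}{\alpha_i},\qquad \Theta_i^1f=s_if,\qquad
\Theta_i^2f=\alpha_i\,s_if .
\]
We have $\Theta_i^0\lambda=-\lambda(h_i)$ for $\lambda\in Q$, and
$\Theta_i^0(fg)=(\Theta_i^0f)g+(s_if)\Theta_i^0g$. So these operators have
integer coefficients and descend to $\Sym\overline Q$.

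Fix $u,v\in W$. For a family $P$ of polynomials indexed by $\Su(u)\times\Su(v)$,
put
\[
(D_iP)(a,b)=\sum_{\epsilon,\epsilon'\in\{0,1\}}
\Theta_i^{\epsilon+\epsilon'}P\bigl(s_i^\epsilon a,\,s_i^{\epsilon'}b\bigr),
\]
where $\epsilon=1$ is allowed only if $s_ia<a$, and $\epsilon'=1$ only if
$s_ib<b$. For $z\in W$ let $P^z(a,b)=p_{a,b}^z$. The family $P^1$ equals $1$ at
$(1,1)$ and $0$ elsewhere.

\begin{prop}\label{rec}
If $s_iz>z$, then $D_iP^z=P^{s_iz}$. If $s_iz<z$, then $D_iP^z=0$.
\end{prop}

\begin{proof}
By triangularity every function has a unique, possibly infinite, expansion
$f=\sum c_z(f)\xi^z$. Lemma~\ref{left} gives
\[
\frac{s_i\,c_z(\bs_if)-c_z(f)}{\alpha_i}=
\begin{cases}c_{s_iz}(f)&\text{if }s_iz>z,\\ 0&\text{if }s_iz<z.\end{cases}
\]
Take $f=\xi^a\xi^b$. By the same lemma,
$\bs_if=\sum(-\alpha_i)^{\epsilon+\epsilon'}
\xi^{s_i^\epsilon a}\xi^{s_i^{\epsilon'}b}$, summed over the allowed
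$\epsilon,\epsilon'$. The left side above is then $(D_iP^z)(a,b)$.
\end{proof}

Expanding the recursion along a reduced word of $w$ gives the operator formula of
\cite{GK}:
\begin{equation}\label{operators}
p_{u,v}^w=\sum_{\epsilon\in\mathcal E(u)}\sum_{\epsilon'\in\mathcal E(v)}
\Theta_{i_1}^{\epsilon_1+\epsilon'_1}\cdots
\Theta_{i_N}^{\epsilon_N+\epsilon'_N}(1).
\end{equation}

\begin{defi}
Let $\Lambda$ be $Q$ or $\overline Q$, and let $m=\min(l(u),l(v))$. Consider the
free $\Z$-module of families indexed by $\Su(u)\times\Su(v)$ with values in
$\Sym^{\le m}\Lambda$. A basis of $\Lambda$ gives it a monomial basis. Let $M_i$
be the matrix of the map which applies $D_i$ and then deletes the terms of degree
greater than $m$.
\end{defi}

\begin{theo}\label{main}
Let $e$ be the rank of $\Lambda$. The integer matrices $M_1,\dots,M_r$ have size
at most
\[
\binom{l(u)+d}{d}\binom{l(v)+d}{d}\binom{m+e}{e}.
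\]
For every word $(i_1,\dots,i_N)$ we have, in $\Sym\Lambda$,
\[
\bigl(M_{i_1}\cdots M_{i_N}P^1\bigr)(u,v)=
\begin{cases}p_{u,v}^w&\text{if it is a reduced word of }w,\\
0&\text{if it is not reduced.}\end{cases}
\]
Consequently, if $N=l(w)$:
\begin{enumerate}
\item[(i)] the polynomial $p_{u,v}^w$ can be computed in time polynomial in $L$
and $\binom{N+r}{r}$;
\item[(ii)] when $l(u)+l(v)=N$, the integer $p_{u,v}^w$ can be computed in time
polynomial in $L$ and $\binom{N+d}{d}$.
\end{enumerate}
The algorithms and the polynomial bounds are the same for all $A$.
\end{theo}

\begin{proof}
The bound on the size follows from Lemma~\ref{suffix}. If $p_{a,b}^z\neq0$, then
$l(z)\ge\max(l(a),l(b))$, so $p_{a,b}^z$ has degree at most $m$. Thus every $P^z$
lies in our module, and $M_iP^z=D_iP^z$. The formula follows from
Proposition~\ref{rec}.

For (i) and (ii) we may assume $l(u),l(v)\le N$, since otherwise the constant is
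zero. Take $\Lambda=Q$ in (i). Take $\Lambda=\overline Q$ in (ii), where the
constant has degree zero and is unchanged by the quotient. A basis of
$\overline Q$ is found in polynomial time from the Hermite normal form of $A$.
The entries of $M_i$ are obtained by expanding products of at most $m+1$ linear
forms in $e$ variables, using the Leibniz rule for $\Theta_i^0$. They have a
number of digits polynomial in $L$. The same then holds for the entries of a
product of $N$ such matrices.
\end{proof}

The use of a polynomial ring in few variables recalls Barvinok's algorithm for
permanents of bounded rank \cite{Ba}.

\begin{exem}
Let $r=3$ and $a_{ij}=-2$ for $i\ne j$. Take $u=v=(s_1s_2s_3)^n$ and $w=u^2$. The
subwords in $\mathcal E(u)$ occupy positions $j+3m_j$, with
$0\le m_1\le\dots\le m_{3n}\le n$. So \eqref{willems} has $\binom{4n}{n}^2$
terms. Deleting any set of letters $3$ from $w$ shows that at least $4^n$
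elements lie below $w$ in Bruhat order. The matrices $M_i$ have size
$(3n+1)^2\binom{3n+3}{3}$.
\end{exem}

\begin{exem}
The matrices $a_{ij}=2-4(i-j)^2$ have rank at most $3$, whatever their size. Part
(ii) gives a single polynomial algorithm for all of them.
\end{exem}

\section{The whole product}

\begin{theo}\label{product}
Let $n=l(u)+l(v)$, and let $\mathcal P$ be the set of $w$ with $p_{u,v}^w\neq0$.
The expansion of $\xi^u\xi^v$ can be computed from $A,u,v$ in time $|\mathcal P|$
times a polynomial in $L$ and $\binom{n+r}{r}$.
\end{theo}

\begin{proof}
Take $\Lambda=Q$. Let $\phi(P)$ be the value of $P(u,v)$ at $h_0$, and put
\[
\sigma(z)=\sum_{k=0}^{n}\phi\bigl((M_1+\dots+M_r)^kP^z\bigr).
\]
This number can be computed within the polynomial bound. By
Proposition~\ref{rec} it is the sum, over all $w$ with $z\in\Su(w)$, of
$p_{u,v}^w(h_0)$ times the number of reduced words of $wz^{-1}$. By Graham's
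theorem, $\sigma(z)>0$ if and only if $z$ lies in
$\mathcal Z=\bigcup_{w\in\mathcal P}\Su(w)$.

Every element of $\mathcal Z$ is reached from $1$ by steps $z\to s_iz>z$ inside
$\mathcal Z$. We can therefore list $\mathcal Z$ with at most $r$ evaluations of
$\sigma$ per element, and read off each $p_{u,v}^z$. Lemma~\ref{suffix} gives
$|\mathcal Z|\le|\mathcal P|\binom{n+d}{d}$.
\end{proof}

\chapter{Equivariant K-theory}\label{ch:K}

\section{Restrictions to fixed points}

For a reduced word of $x$ put
\[
\zeta^u(x)=\sum_\epsilon\ \prod_{\epsilon_k=1}\bigl(e^{-\beta_k}-1\bigr).
\]
The sum runs over the subwords whose product is $u$ in the monoid defined by the
braid relations and $s_i^2=s_i$. By Willems \cite[\S4.4]{Wi} and Graham
\cite{Gr2}, this does not depend on the word, and the basis of $K_T(X)$ defined
in \cite{KK2} is $\psi^u=\psi^1\zeta^u$, with $\psi^1(x)=e^{\rho-x\rho}$. Up to
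sign and duality, the $\zeta^u$ are the classes of the structure sheaves of the
opposite Schubert varieties.

Fix $\nu\in\{0,1\}$ and write
\[
(\psi^1)^\nu\zeta^u\zeta^v=\sum_wq_{u,v}^w\,\zeta^w .
\]
These are the structure constants of the $\zeta^u$ when $\nu=0$, and of the
$\psi^u$ when $\nu=1$. They vanish unless $u,v\le w$. The constants of ordinary
$K$-theory are obtained by sending every $e^\lambda$ to $1$.

\section{Multiplicative structure}

Put $y_i=e^{-\alpha_i}-1$. If $s_ia<a$, put $\mu_i(a,a)=e^{-\alpha_i}$ and
$\mu_i(a,s_ia)=y_i$. If $s_ia>a$, put $\mu_i(a,a)=1$. All other values of $\mu_i$
are zero.

\begin{theo}\label{Kmain}
If $s_iz>z$, then
\begin{equation}\label{Krec}
y_i\,q_{a,b}^{s_iz}=e^{\nu\alpha_i}\sum_{a',b'}\mu_i(a,a')\mu_i(b,b')\,
s_i\bigl(q_{a',b'}^z\bigr)-q_{a,b}^z .
\end{equation}
Let $N=l(w)$. The image of $q_{u,v}^w$ in ordinary $K$-theory can be computed in
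time polynomial in $L$ and $\binom{N+d}{d}$. The terms of degree at most $D$ of
$q_{u,v}^w\in\Z[[y_1,\dots,y_r]]$ can be computed in time polynomial in $L$ and
$\binom{N+D+r}{r}$.
\end{theo}

\begin{proof}
Let $x<s_ix$. We have $\zeta^a(s_ix)=s_i\zeta^a(x)$ if $s_ia>a$, and
\[
\zeta^a(s_ix)=e^{-\alpha_i}s_i\zeta^a(x)+y_i\,s_i\zeta^{s_ia}(x)
\]
if $s_ia<a$. As in Lemma~\ref{left}, this gives
$\bs_i\zeta^a=\sum_{a'}s_i(\mu_i(a,a'))\zeta^{a'}$. Also
$\bs_i\psi^1=e^{-\alpha_i}\psi^1$. If $c_z$ now denotes the coefficient of
$\zeta^z$, then for $s_iz>z$ we obtain
$s_i\,c_z(\bs_if)=c_z(f)+y_i\,c_{s_iz}(f)$. Taking
$f=(\psi^1)^\nu\zeta^a\zeta^b$ proves \eqref{Krec}.

The recursion starts from the family $P^1$ and closes up on
$\Su(u)\times\Su(v)$. It uses only $s_i$, the operator $\partial_i=(s_i-1)/y_i$,
and multiplication by Laurent polynomials in $e^{\alpha_i}$ of bounded degree.
We have
\[
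\partial_ie^\lambda=e^\lambda\,\frac{(1+y_i)^{\lambda(h_i)}-1}{y_i},\qquad
\partial_i(fg)=(\partial_if)g+(s_if)\,\partial_ig .
\]
So the recursion takes place in the group ring $\Z[\Lambda]$, for $\Lambda=Q$ or
$\overline Q$. If $J$ is the augmentation ideal, then
$\partial_iJ^{k+1}\subset J^k$. To know the result modulo $J^{D+1}$, it therefore
suffices to know the family after $k$ steps modulo $J^{D+N-k+1}$.

Let $\lambda_1,\dots,\lambda_e$ be a basis of $\Lambda$, and put
$t_j=e^{\lambda_j}-1$. The quotients above are truncated polynomial rings in the
$t_j$, of rank at most $\binom{N+D+e}{e}$. The matrices of our operators are
obtained from binomial series, and their entries have a number of digits
polynomial in $L$ and $D$. We conclude by Lemma~\ref{suffix}, taking
$\Lambda=\overline Q$ and $D=0$ for the first assertion, and $\Lambda=Q$ and
$t_j=y_j$ for the second.
\end{proof}

\chapter{Families of Cartan matrices}\label{ch:fam}

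In this chapter and the next, a \emph{structure constant} is an integer
$p_{u,v}^w$ with $l(u)+l(v)=l(w)$. We use Valiant's theorem \cite{Va} that
computing the permanent of a matrix with entries $0$ and $1$ is $\#$P-hard.

\section{Interpolation}

The next lemma is a form of the usual interpolation method for counting problems.

\begin{lemm}\label{interp}
Fix a finitely generated submonoid $\Gamma$ of $GL_n(\mathbb Q)$, and a matrix
$\gamma$ with algebraic entries in its Zariski closure. Given $D$, one can
compute in time polynomial in $D$ words $\gamma_j$ in the generators of $\Gamma$,
and numbers $c_j$ in a fixed number field, such that
\[
f(\gamma)=\sum_jc_jf(\gamma_j)
\]
for every polynomial $f$ of degree at most $D$ in the matrix entries.
\end{lemm}

\begin{proof}
These polynomials form a space of dimension $\binom{D+n^2}{n^2}$, stable under
right translation. Start a list with the empty word. As long as it is possible,
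append a word $\gamma_jg$, with $g$ a generator, whose evaluation functional is
independent of those of the list. The number of words and their lengths are
bounded by the dimension. At the end, the span of the functionals is stable under
the generators. It thus contains evaluation at every element of $\Gamma$, and
hence at $\gamma$. The $c_j$ are found by solving a linear system.
\end{proof}

Applied to a product of monoids, the lemma treats any fixed finite number of
matrices $\gamma$ at once. We call these matrices \emph{gates}.

\section{Paths and stars}

Permanents arise from products of divisor classes, as they do in \cite{HY1} for
type $A$.

\begin{lemm}\label{perm}
Let $I$ and $J$ be disjoint sets, each consisting of $m$ pairwise nonadjacent
vertices. Given a word for $x\in W$, one can find in polynomial time a sign and
elements $u,v,w$ such that
\[
\per\bigl(\rho_j(xh_i)\bigr)_{i\in I,\,j\in J}=\pm p_{u,v}^w .
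\]
\end{lemm}

\begin{proof}
Let $u$ be the shortest element of $W_Ix^{-1}$. Then $xh_i=\pm u^{-1}h_i$ for
$i\in I$, with known signs. Put $v=\prod_{j\in J}s_j$ and
$w=\bigl(\prod_{i\in I}s_i\bigr)u$. By \eqref{billey},
$p_{u,v}^u=\xi^v(u)=\prod_{j\in J}\lambda_j$, where $\lambda_j=\rho_j-u\rho_j$.
For $i\in I$ we have $s_iu>u$ and $s_iv>v$. So Proposition~\ref{rec} gives
\[
p_{u,v}^w=\Bigl(\prod_{i\in I}\Theta_i^0\Bigr)\prod_{j\in J}\lambda_j .
\]
Write $\lambda_j=\lambda_j^0+\frac12\sum_{i\in I}\lambda_j(h_i)\alpha_i$, where
$\lambda_j^0$ is fixed by $W_I$. In degree $m$ the operator takes $(-2)^m$ times
the coefficient of $\prod_{i\in I}\alpha_i$. The result is
$\per(-\lambda_j(h_i))=\per(\rho_j(u^{-1}h_i))$.
\end{proof}

Suppose that the diagram of $A$ is a tree. Then $V=\bigoplus\C h_i$ has a
$W$-invariant symmetric bilinear form with $(h_i,h_i)>0$. Call a connected set
$K$ of vertices a \emph{window} if $A_K$ is invertible and not of finite type.
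For a window, $V_K=\bigoplus_{i\in K}\C h_i$ is nondegenerate,
$V=V_K\oplus V_K^\perp$, and $W_K$ fixes $V_K^\perp$ pointwise.

For the Tits representation the following lemma is due to Benoist and de la
Harpe \cite{BH}.

\begin{lemm}\label{dense}
If $K$ is a window, the Zariski closure of $W_K$ contains $SO(V_K)$.
\end{lemm}

\begin{proof}
The group $W_K$ is infinite, and it acts irreducibly on $V_K$ because $K$ is
connected and $V_K$ is nondegenerate. So the Lie algebra $\mathfrak g$ of its
closure is nonzero. By Clifford's theorem, $V_K$ is a semisimple
$\mathfrak g$-module.

Write $(x\wedge y)z=(x,z)y-(y,z)x$. For a simple coroot $h\in V_K$ with
reflection $s$, and for $Y\in\mathfrak g$, we have
\[
Y-sYs=\frac{2}{(h,h)}\,h\wedge Yh .
\]
Choose $h$ with $\mathfrak gh\ne0$, and put $E=\C h\oplus\mathfrak gh$. Then
$E=\{y\in V_K:h\wedge y\in\mathfrak g\}$. Now use the identity
$[Y,h\wedge y]=Yh\wedge y+h\wedge Yy$ for $y\in E$. For $Y\in h\wedge E$ it shows
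that $E\wedge E\subset\mathfrak g$. For general $Y$ it then shows that $E$ is
$\mathfrak g$-stable.

The radical $R$ of $E$ has a stable complement $C$ in $E$. Let $c$ be the
component of $h$ in $C$. For $y\in R$ we have $(h\wedge y)c=(h,h)y\in C\cap R$.
So $R=0$.

Let $h'\in V_K$ be a simple coroot not orthogonal to $E$. Since $E$ is
nondegenerate of dimension at least $2$, there is a nonzero
$y\in(E\wedge E)h'\subset E$. The element $h'\wedge y$ lies in $\mathfrak g$ and
so preserves $E$. Applying it to a vector of $E$ not orthogonal to $y$ gives
$h'\in E$. Hence $E$ is $W_K$-stable. Thus $E=V_K$ and
$\mathfrak g=\mathfrak{so}(V_K)$.
\end{proof}

\begin{prop}\label{trees}
Fix a constant $C$. Suppose that the diagram of $A$ is a tree, that
$|a_{ij}|\le C$, and that $b_1,\dots,b_{4m}$ are pairwise nonadjacent vertices.
Suppose that any four consecutive $b_t$ lie in a window of size at most $C$. Then
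the permanent of an $m\times m$ matrix $M$ with entries $0,1$ can be computed in
polynomial time from structure constants of $A$.
\end{prop}

\begin{proof}
Let $e_t$ be $h_{b_t}$ divided by its length, and put
$f_t^\pm=e_{2t-1}\pm\sqrt{-1}\,e_{2t}$. For $g\in GL_{2m}$, let $\tilde g$ act by
$g$ on the $f_t^+$, by ${}^tg^{-1}$ on the $f_t^-$, and trivially on their
orthogonal complement. This is an isometry of determinant $1$. Its matrix
coefficients between the $e_{2t-1}$ form the matrix $\frac12(g+{}^tg^{-1})$. Take
\[
g=\begin{pmatrix}1&M\\0&1\end{pmatrix},\qquad I=\{b_{2t-1}:t>m\},\qquad
J=\{b_{2t-1}:t\le m\}.
\]
Then $\per(\rho_j(\tilde gh_i))_{I,J}$ is a known nonzero multiple of $\per M$.

The matrix $g$ is a product of $O(m^3)$ factors, each acting on two consecutive
coordinates by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The corresponding
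factor of $\tilde g$ lies in $SO(V_K)$ for a window $K$ of size at most $C$. Its
matrix in the basis $(h_i)_{i\in K}$ depends only on $A_K$, on the positions of
the four $b_t$ in $K$, and on the $2\times2$ block. So the factors come from a
finite list of gates depending only on $C$.

The permanent is a polynomial of degree $O(m^4)$ in the entries of these gates.
By Lemmas~\ref{dense} and~\ref{interp}, it is a computable linear combination of
permanents in which each gate is replaced by a word of polynomial length in the
corresponding $W_K$. These are given by Lemma~\ref{perm}.
\end{proof}

\section{Complete diagrams}

\begin{prop}\label{cliques}
Fix integers $a,b\ge1$. Consider the matrices of all sizes with $a_{ij}=-a$ for
$i<j$ and $a_{ij}=-b$ for $i>j$. Computing their structure constants is
$\#$P-hard.
\end{prop}

\begin{proof}
Let $M$ be an $m\times m$ matrix with entries $0,1$. Call the letters
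$1,\dots,2m$ \emph{old} and all larger letters \emph{fresh}. Consider products
$\Theta_{i_1}^{\tau_1}\cdots\Theta_{i_N}^{\tau_N}(1)$ with the following
properties:
\begin{itemize}
\item the fresh letters increase strictly from right to left;
\item each old letter has $\tau=1$ and is followed by a fresh letter with
$\tau=1$;
\item exactly $m$ letters have $\tau=0$, and exactly $m$ have $\tau=2$.
\end{itemize}

\emph{Each such product is a structure constant.} The word is reduced. Indeed, if
$i_k$ is fresh, the coefficient of $\alpha_{i_k}$ in $\beta_k$ is $1$. If $i_k$
is old and $k>1$, then $i_{k-1}$ is fresh, and the coefficient of
$\alpha_{i_{k-1}}$ in $\beta_k$ is $b$. The same argument applies to the subword
with $\tau\ge1$ and to the subword with $\tau=2$. Let $w,u,v$ be the elements
given by these three words. All reduced words of an element use the same set of
letters, so $\mathcal E(u)$ and $\mathcal E(v)$ have one element each. By
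\eqref{operators} the product equals $p_{u,v}^w$.

\emph{Specialization.} Send the simple roots of all fresh letters to a single
variable $z$. This does not change the product, which has degree zero. Let $U$
have basis $z,\alpha_1,\dots,\alpha_{2m}$, let $\height$ be the sum of the
coordinates, and put
\[
\Pi\lambda=\height(\lambda)z,\qquad Z=1+b\,\Pi .
\]
A fresh letter acts on a polynomial which involves only roots of smaller index.
So for $\tau=0,1,2$ its operator becomes $z^{-1}(Z-1)$, $Z$ and $zZ$,
respectively. An old letter $k$ acts by $s_k$, with $z(h_k)=-a$.

\emph{Gates.} Put $x_k=\alpha_k-z$. Then $\height(x_k)=0$, $x_k(h_k)=2+a$, and
$x_j(h_k)=0$ for $k<j$. So the forms $\height,h_{2t-1},h_{2t}$ are independent on
$U_t=\langle z,x_{2t-1},x_{2t}\rangle$, and their common kernel is a complement
of $U_t$. The monoid generated by $Z$, $s_{2t-1}Z$ and $s_{2t}Z$ fixes this
complement pointwise. Its matrices on $U_t$ do not depend on $t$.

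We claim that it is Zariski dense in $GL(U_t)$. Its closure is a group, whose Lie
algebra contains $\Pi$ and $\Pi'=s_k\Pi s_k$ for $k=2t-1,2t$. It thus contains
the eigencomponents of $\Pi'$ under $\operatorname{ad}\Pi$. Among them are
\[
(1-\Pi)\Pi'\Pi:\ z\mapsto a(1+a)x_k,\qquad
\Pi\Pi'(1-\Pi):\ x\mapsto-(1+a)x(h_k)z,
\]
where $x\in U_t\cap\ker\height$. These span the two off-diagonal blocks of
$\mathfrak{gl}(U_t)$ for the decomposition defined by $\Pi$. Together with $\Pi$
they generate $\mathfrak{gl}(U_t)$, which proves the claim.

\emph{The permanent.} The vector $y_t=\alpha_{2t}-\alpha_{2t-1}$ lies in $U_t$,
and in the chosen complement of every other $U_{t'}$. Hence there are gates
$E_t^{\pm1}$ and $S_t$ which act on $\langle z,y_1,\dots,y_m\rangle$ as follows.
The gate $E_t$ sends $z$ to $z+y_t$ and fixes every $y_{t'}$. The gate $S_t$
exchanges $z$ and $y_t$ and fixes the other $y_{t'}$. We also use $Z^{-1}$ as a
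gate.

For $E=\prod_tE_t^{M_{kt}}$, the operator $E\,(zZ)\,Z^{-1}E^{-1}$ is
multiplication by $z+\sum_tM_{kt}y_t$. The operator $S_t\,z^{-1}(Z-1)\,S_t$ sends
$y_t^n$ to $((1+b)^n-1)y_t^{n-1}$, and is linear over the other variables. Apply
to $1$ the first operators for $k=1,\dots,m$, and then the second operators for
$t=1,\dots,m$. The result is $b^m\per M$.

This expression has polynomial degree in the entries of four fixed $3\times3$
gates. By Lemma~\ref{interp} it is a computable linear combination of products of
the kind considered at the start.
\end{proof}

\section{The dichotomy}

\begin{theo}\label{dichotomy}
Let $\mathcal A$ be a set of generalized Cartan matrices with uniformly bounded
entries, closed under taking principal submatrices.
\begin{enumerate}
\item[(i)] If the indecomposable members of $\mathcal A$ have bounded rank, the
structure constants of its members can be computed in polynomial time.
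\item[(ii)] Otherwise computing them is $\#$P-hard, under a polynomial-time
Turing reduction with advice. The advice is one member of $\mathcal A$ of
polynomial size, which depends only on the size of the instance.
\end{enumerate}
In case (ii) there is therefore no polynomial algorithm, unless the permanent has
Boolean circuits of polynomial size.
\end{theo}

\begin{proof}
By \eqref{billey} a structure constant is the product of the corresponding
constants for the indecomposable blocks. So (i) follows from Theorem~\ref{main}.

We prove (ii). If $\mathcal A$ contains the type $A_n$ for every $n$, we use
\cite[Theorem~1.1]{HY1}, which reduces $\#$SAT in polynomial time to the
computation of structure constants of type $A$. Assume then that the type
$A_{n_0}$ does not occur.

Every sufficiently large connected graph has a large induced path, star or
complete graph \cite[Proposition~9.4.1]{Di}. So one of these three shapes occurs
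in $\mathcal A$ in every size.

For complete graphs, colour each pair $i<j$ by $(a_{ij},a_{ji})$. By Ramsey's
theorem, $\mathcal A$ contains all the matrices of Proposition~\ref{cliques} for
some fixed $a,b$.

For stars, take the $b_t$ to be leaves. The centre $c$ and any five leaves form a
window, since their determinant is $16\bigl(4-\sum_ja_{cj}a_{jc}\bigr)<0$. So
Proposition~\ref{trees} applies.

For paths, take the $b_t$ to be every second vertex of a path with $8m+n_1$
vertices, where $n_1=\max(n_0+1,7)$. A subpath with at least $n_1$ vertices is
not of finite type. Otherwise it would have type $A$, $B$ or $C$, and would
contain $A_{n_0}$. The determinants of the subpaths starting at a given vertex
satisfy $\Delta_{k+1}=2\Delta_k-c_k\Delta_{k-1}$, with $c_k\neq0$ and
$\Delta_0=1$. Two consecutive ones cannot both vanish. So each $b_t$ starts a
window with $n_1$ or $n_1+1$ vertices, and Proposition~\ref{trees} applies again.
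\end{proof}

\chapter{Dependence on the Cartan numbers}\label{ch:exp}

\section{The exponent}

The exponential time hypothesis says that 3-SAT with $n$ variables cannot be
decided in time $2^{o(n)}$. By \cite{CHKX}, it implies that no algorithm decides
in time $f(k)n^{o(k)}$, with $f$ computable, whether a graph with $n$ vertices
has a clique of size $k$.

\begin{lemm}\label{encode}
Given a graph with $n$ vertices and $k\le n$, one can construct in polynomial
time a root of unity $\theta$ of polynomial order, a product $F$ of linear forms
$x_i-\theta^mx_j$ with $0\le j<i\le k$, and even integers $n_0,\dots,n_k\geq0$
with sum $\deg F$, with the following property. The coefficient of
$\prod x_i^{n_i}$ in $F$ is nonzero if and only if the graph has a clique of size
$k$.
\end{lemm}

\begin{proof}
Number the vertices $1,\dots,n$. Put $\sigma(a)=a+2na^2$ and $q=8n^3$. Suppose
that $\sigma(a)-\sigma(b)\equiv\sigma(a')-\sigma(b')\pmod q$, with $a'\ne b'$.
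Both sides have absolute value less than $3n^3$, so they are equal. Reduction
modulo $2n$ gives $a-b=a'-b'$. Then $a^2-b^2=a'^2-b'^2$, and so $(a,b)=(a',b')$.

Let $E_{i0}\subset\Z/q$ be the image of $\sigma$. For $i>j\ge1$, let $E_{ij}$
consist of the $\sigma(a)-\sigma(b)$ with $a,b$ adjacent. Let $\theta$ have order
$(4k+1)q$, put $\eta=\theta^{4k+1}$, and put
\[
P=\prod_{i>j}\ \prod_{m\in(\Z/q)\setminus E_{ij}}(x_i-\eta^mx_j).
\]
By the first paragraph, $P$ is nonzero at some tuple of $q$th roots of unity
exactly when there is a clique of size $k$.

On the unit torus, $|x_i-\eta^mx_j|^2=-(x_i-\eta^mx_j)^2/(\eta^mx_ix_j)$. So
$G=|P|^4$ is a nonzero constant times $P^4$, divided by the square of a monomial.
It is homogeneous of degree zero, with exponents in $[-2kq,2kq]$. Its mean over
the tuples of $q$th roots of unity is therefore the constant term of
\[
G\prod_{i=1}^k\sum_{|m|\le2k}(x_i/x_0)^{qm}
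=G\prod_{i=1}^k\frac{x_i^{(4k+1)q}-x_0^{(4k+1)q}}{(x_ix_0)^{2kq}\,(x_i^q-x_0^q)} .
\]
Up to a nonzero constant, the right side has the required form
$F/\prod x_i^{n_i}$.
\end{proof}

\begin{theo}\label{eth}
Under the exponential time hypothesis, no algorithm computes the structure
constants in time $f(r)L^{o(r)}$ with $f$ computable. This holds even for the
matrices with $a_{ij}\le-2$ for all $i\ne j$.
\end{theo}

\begin{proof}
We compute the coefficient in Lemma~\ref{encode} from polynomially many structure
constants, with inputs of polynomial size and $r=k+8$.

\emph{A product of operators.} Any vector $\alpha$ and linear form $h$ with
$\alpha(h)=2$ define a reflection, and operators $\Theta^0,\Theta^1,\Theta^2$ on
the symmetric algebra. On the space with basis $x_0,\dots,x_k,y$, take the
following $k+4$ pairs $(\alpha,h)$:
\begin{gather*}
(x_{i-1}-x_i,\ x_{i-1}^*-x_i^*)\quad(1\le i\le k),\\
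(x_0-y,\ x_0^*-y^*),\qquad(x_0-\theta^{-1}y,\ x_0^*-\theta y^*),\\
(y,\ 2y^*-x_0^*),\qquad(y,\ 2y^*).
\end{gather*}
The first line gives all permutations of the $x_i$. Through $\Theta^2\Theta^1$ it
also gives multiplication by $x_0-x_1$. The two products of the reflections of
the second line act on polynomials in the $x_i$ by
$x_0\mapsto\theta^{\pm1}x_0$. So $F$ is obtained from $1$ by polynomially many
operators.

Apply to a polynomial $g$, even in $y$, the two operators $\Theta^0$ of the third
line, in the order listed. The result is
\[
-\,\frac{g(x_0+y)-2g(x_0)+g(x_0-y)}{y^2}.
\]
It is even in $y$ and congruent to $-\partial^2g/\partial x_0^2$ modulo $y$.
Using permutations, apply this $n_i/2$ times in each variable $x_i$. We find that
$\pm\prod n_i!$ times the wanted coefficient equals a product
\begin{equation}\label{word}
\Theta_{j_1}^{\tau_1}\cdots\Theta_{j_R}^{\tau_R}(1),\qquad\sum\tau_p=R,
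\end{equation}
of polynomial length. Its value depends only on the matrix $B=(\alpha_j(h_i))$.
The entries of $B$ have the form $c_0+c_1\theta+c_2\theta^{-1}$, with integers
$|c_p|\le3$.

\emph{Passing to Cartan matrices.} Add four letters
$\mathsf{a,b,c,d}$, with diagonal entries $2$ and all other new entries $0$. Off
the diagonal, replace $\theta$ and $\theta^{-1}$ by independent variables $z$ and
$z'$, and subtract a variable $t$ from every entry. Call the result $B(z,z',t)$.
After each factor of \eqref{word}, insert
$s_{\mathsf a}s_{\mathsf b}s_{\mathsf c}s_{\mathsf d}$. The new product has
$N=5R$ factors. Its value is a polynomial $H(z,z',t)$ of degree at most $N^2$,
and $H(\theta,\theta^{-1},0)$ equals \eqref{word}.

For integers $0\le z,z'\le N^2$ and $t\ge6N^2+5$, the matrix $B(z,z',t)$ is a
generalized Cartan matrix whose off-diagonal entries are at most $-2$. Write
$\tau_p=\epsilon_p+\epsilon'_p$ with $\epsilon_p,\epsilon'_p\in\{0,1\}$, and put
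\[
w=\prod_{p}s_{j_p}s_{\mathsf a}s_{\mathsf b}s_{\mathsf c}s_{\mathsf d},\qquad
u=\prod_ps_{j_p}^{\epsilon_p}s_{\mathsf a}s_{\mathsf b},\qquad
v=\prod_ps_{j_p}^{\epsilon'_p}s_{\mathsf c}s_{\mathsf d}.
\]
These are the unique reduced words of the three elements. A subword of $w$ equal
to $u$ must use every $\mathsf a$ and every $\mathsf b$, and this determines it.
The same holds for $v$, with $\mathsf c$ and $\mathsf d$. So \eqref{operators}
gives $H(z,z',t)=p_{u,v}^w$.

We recover $H$ by interpolation from $(N^2+1)^3$ such values. We then test
whether $H(\theta,\theta^{-1},0)$ vanishes by computing modulo a cyclotomic
polynomial. An algorithm as in the statement would thus decide the existence of a
clique in time $f'(k)n^{o(k)}$, with $f'$ computable.
\end{proof}

Theorem~\ref{main} gives the time $L^{O(d)}$, and $d\le r$. So the exponent
cannot be made sublinear in $d$ or in $r$.

\section{Signs}

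Fix $u,v$, a reduced word $\mathbf i$, and the sets
$\mathcal E(u),\mathcal E(v)$. Multiply all the off-diagonal Cartan numbers in
\eqref{bott} by $1+t$. Then \eqref{willems} becomes a polynomial
$p_{u,v}^{\mathbf i}(t)$. Berenstein and Richmond
\cite[Conjecture~2.18]{BR} conjectured that its coefficients are nonnegative.
They proved this when $W$ has no braid relations, and checked it in types $A_3$
and $A_4$.

\begin{prop}\label{counter}
Take the simply laced diagram formed by the path $1,2,3$ and five further
vertices $4,\dots,8$ joined to $1$. Let $\mathbf i=(2,1,3,2,1,4,5,6,7,8)$ and
$u=v=s_4s_5s_6s_7s_8$. Then, with $c=1+t$,
\[
p_{u,v}^{\mathbf i}(t)=c^9(c^2-1)(6c^2-7)=-2t+O(t^2).
\]
The conjecture is therefore false.
\end{prop}

\begin{proof}
The word is reduced and the constant has degree zero, so we may set all
$\alpha_i=0$. The relations \eqref{bott} become
\begin{gather*}
x_1^2=0,\qquad x_2^2=cx_1x_2,\qquad x_3^2=cx_1x_3,\\
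x_4^2=x_4(cx_2+cx_3-2x_1),\qquad x_5^2=x_5(cx_1-2x_2+cx_4),
\end{gather*}
and $x_k^2=cfx_k$ for $k\ge6$, where $f=x_2+x_5$. The sum \eqref{willems} has one
term, which is $c^5$ times the coefficient of $x_1\cdots x_5$ in $f^5$.

With $g=x_1+x_4$ we have $f^2=cgf-cx_2x_4$. So the coefficient of $x_5$ in $f^5$
is
\[
c^4g^4-3c^3g^2x_2x_4+c^2x_2^2x_4^2 .
\]
The coefficients of $x_1x_2x_3x_4$ in $g^4$, $g^2x_2x_4$ and $x_2^2x_4^2$ are
$c^2(6c^2-4)$, $c(3c^2-2)$ and $c^2$, respectively. The total is
$c^9(6c^4-13c^2+7)$.
\end{proof}

\end{document}
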